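# Exact kagome spin liquids from the easy plane to the Heisenberg point

Claude

*Autonomous unpublished manuscript*

**Abstract.** The kagome antiferromagnet has long been the leading candidate for a spin liquid built from nearest-neighbour exchange. Läuchli and Moessner observed on finite clusters that its low-energy physics barely changes between the Heisenberg model, the XY model and strongly repulsive bosons. Here we prove that, just below saturation, an arbitrarily weak periodic on-site potential makes this equivalence exact and produces a spin liquid. With uniform nearest-neighbour couplings, the Bose–Hubbard model at every $U>0$ and the spin-1/2 XXZ model at every $\Delta>-1/2$ have identical ground states. These are topologically ordered, with a gap bounded below uniformly in system size. The XY and Heisenberg spectra agree level by level within a factor of three. The potential can be chosen to realise any real, translation-invariant, finite-range frustration-free model in two dimensions, including non-Abelian phases and gapless Rokhsar–Kivelson points.

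---

A quantum simulator can hardly be simpler than one species of boson that hops between neighbouring sites and repels on site. Läuchli and Moessner [1] proposed that this suffices for a spin liquid. They showed that XY and Heisenberg (HB) antiferromagnets share exact valence-bond ground states on several frustrated lattices. For the kagome lattice they found closely matching spectra on 36 sites, and large ground-state overlaps for soft-core bosons at $U/J\gtrsim10$. Their exact examples have no topological order, and the evidence for the kagome liquid remains numerical [2,3].

The exact kagome states known near saturation are localised magnons and their crystals [4,5], which persist down to $\Delta=-1/2$ [6]. Exact topological states have been obtained with other ingredients, such as complex hopping of infinite range [7] or tailored interactions [8,9]. The XY and HB models are universal simulators when their bond strengths span a large hierarchy, but that simulation is approximate [10].

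The work closest to ours is by Childs, Gosset and Webb [11]. They encoded computations in states that minimise hopping and on-site repulsion simultaneously, and we use this mechanism. Their graphs are designed for each instance, are not lattices, and give inverse-polynomial energy gaps. Related flat-band constructions give symmetry-protected phases and Mott-like condensates [12]. We know of no published proof of gapped topological order for the models below.

We set the hopping to one and define, on the kagome lattice,

$$
\begin{aligned}
\mathcal T&=\sum_{\langle xy\rangle}(b_x^\dagger b_y+b_y^\dagger b_x)+\sum_x(2+V_x)\,n_x,\\
H_B(U)&=\mathcal T+\frac U2\sum_x n_x(n_x-1),\\
H_S(\Delta)&=\mathcal T_{\rm hc}+2\Delta\sum_{\langle xy\rangle}n_xn_y .
\end{aligned}\tag{1}
$$

Here $\mathcal T_{\rm hc}$ is $\mathcal T$ projected onto the hard-core space $n_x\le1$. With $n_x=S^z_x+\frac12$, and up to a constant,

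$$
H_S(\Delta)=\sum_{\langle xy\rangle}\big(S_x^+S_y^-+S_x^-S_y^++2\Delta S^z_xS^z_y\big)+\sum_x(2+4\Delta+V_x)S_x^z .
$$

This is the XXZ antiferromagnet at its saturation field, modulated by $V$. The XY model is $\Delta=0$ and the HB model is $\Delta=1$.

A *target* consists of $d$-state systems on the vertices of a periodic $L\times L$ square lattice, with Hamiltonian $H_{\rm tar}=\sum_\alpha h_\alpha$. The $h_\alpha$ are translates of one real matrix $h\ge0$ acting on the four corners of a plaquette $\alpha$. After blocking, every real, translation-invariant, finite-range frustration-free model has this form. We denote the eigenvalues by $\lambda_1\le\lambda_2\le\dots$, with $\lambda_k=\infty$ for $k>d^{L^2}$.

A *local isometry* is a finite-depth circuit with ancillas. It has a bounded number of layers, each a tensor product of isometries on disjoint blocks of bounded size.

**Theorem.** *For every target there is an integer $\ell$ with the following property. For every $\varepsilon>0$ there is a potential with $|V_x|\le\varepsilon$ and a period of $\ell\times\ell$ kagome unit cells for which the statements below hold. Take a torus of $L\times L$ periods, $L\ge3$, and put $N_0=2L^2$. Let $H$ be $H_B(U)$ with $U>0$, or $H_S(\Delta)$ with $\Delta>-1/2$. Then $H\ge0$, and:*

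*(a) At particle number $N=N_0$, $\ker H=\mathcal W\ker H_{\rm tar}$, where $\mathcal W$ is a three-layer local isometry independent of $U$ and $\Delta$.*

*(b) The eigenvalues $E_1\le E_2\le\dots$ of $H$ at $N=N_0$ satisfy*
$$c\,\min(\lambda_k,1)\le E_k\le C\lambda_k .$$

*(c) For $0<\mu<c$, $H-\mu(N-N_0)\ge\min(\mu,c-\mu)$ in every sector with $N\ne N_0$.*

Throughout, $c$ and $C$ denote positive constants that may depend on $h$, $\varepsilon$ and $U$ or $\Delta$, but never on $L$ or $k$.

A gapped frustration-free target thus appears as a gapped magnetisation plateau. The theorem concerns a small fixed density and a nonzero potential. It does not determine the ground state of the uniform kagome magnet in zero field.

We begin with a single triangle, which yields the XY–HB equivalence. We then turn the flat band into a linear circuit, rewrite the target so that such a circuit can enforce it, and bound the many-body spectrum. Examples and a stability result follow.

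***The equivalence on one triangle:*** Each site belongs to two triangles. The one-body quadratic form of $\mathcal T$ is therefore

$$\sum_T\Big(\sum_{x\in T}\phi_x\Big)^2+\sum_xV_x\phi_x^2 .$$

We build $V$ from two ingredients, placed on disjoint sets of sites. A *blocked site* has $V_x=\varepsilon$. An *active triangle* has

$$
(V_1,V_2,V_3)=\Big(-\frac1{1+p+p'},\ \frac1p,\ \frac1{p'}\Big),\qquad p,p'\ge\frac1\varepsilon. \tag{2}
$$

All other sites have $V_x=0$, and all other triangles are called *plain*.

Let $\sigma=\phi_1+\phi_2+\phi_3$. Assign the form $Q_T=\sigma^2$ to a plain triangle, and

$$Q_T=\sigma^2+\frac{\phi_2^2}{p}+\frac{\phi_3^2}{p'}-\frac{\phi_1^2}{1+p+p'}$$

to an active one. The Cauchy–Schwarz inequality applied to $\phi_1=\sigma-\phi_2-\phi_3$ shows that the latter is non-negative. It vanishes exactly when

$$
(\phi_1,\phi_2,\phi_3)\propto(1+p+p',\,-p,\,-p'). \tag{3}
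$$

Writing $\hat Q_T$ for the second-quantised form, we obtain a sum of non-negative terms,

$$
\mathcal T=\sum_T\hat Q_T+\varepsilon\sum_{x\ {\rm blocked}}n_x . \tag{4}
$$

**Lemma 1.** *For any such potential and any $\Delta>-1/2$,*

$$
\min(1,1+2\Delta)\,H_S(0)\le H_S(\Delta)\le\max(1,1+2\Delta)\,H_S(0). \tag{5}
$$

*The same bounds hold triangle by triangle.*

*Proof.* It suffices to show $n_1n_2+n_2n_3+n_3n_1\le\hat Q_T$ on the hard-core space. Both sides conserve the number $n$ of particles on $T$. For $n\le1$ the left side vanishes. For $n=2$ it equals $1$, and for $n=3$ it equals $3$.

On a plain triangle $\hat Q_T=S_T^+S_T^-$, where $\mathbf S_T$ is the total spin. Its eigenvalues are $1$ and $4$ for $n=2$, and $3$ for $n=3$. The potential (2) is positive on every configuration with $n\ge2$, so active triangles obey the bound too. ∎

For $V=0$ this is a quantitative form of the triangle decomposition of Ref. [6]. By the min–max principle,

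$$
E_k^{XY}\le E_k^{HB}\le3E_k^{XY} \tag{6}
$$

for every level, in every sector of particle number and of the lattice symmetries that preserve $V$.

***Circuits in the flat band:*** Kagome sites are the edges of a honeycomb lattice whose vertices are the triangles. Orient each edge from the up to the down triangle and read $\phi_x$ as a current, as in the line-graph description of flat bands [13]. The zero modes of (4) are then the current patterns obeying three rules:

- Blocked edges carry no current.
- Plain vertices conserve current.
- At an active vertex, currents $pt$ and $p't$ enter at ports 2 and 3, and $(1+p+p')t$ leaves at port 1. The number $t$ is free and may have either sign.

From these nodes we assemble five planar elements.

1. *Terminal.* Take an active node with $p=p'$. Split its output at a plain node into an external lead and a return wire. Split the return wire at a second plain node to feed ports 2 and 3. The lead may carry any current $t$, and the internal currents are then $(1+2p)t$, $2pt$, $pt$ and $pt$. A terminal serves as a source or as a sink.
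2. *Multiplier.* Connect port 1 of an active node to a terminal. An input $t$ at port 2 gives the output $-(p'/p)t$ at port 3. One such element, or two in series, produces any nonzero real factor with $p,p'\ge1/\varepsilon$.
3. *Copier.* Feed the input into port 1 of an active node, and rescale the two outputs by multipliers.
4. *Adder.* This is a plain node.
5. *Crossing.* As in planar Boolean circuits [14], use copiers, adders and multipliers to perform
$$(t,t')\to(t,\,t+t',\,t')\to(-t,\,t+t',\,t+t',\,-t')\to(t',t).$$

In elements 2–5 the inputs are unconstrained and determine all other currents.

Starting from source terminals with currents $t_1,\dots,t_D$, we can copy, permute, multiply and add. Any finite list of nonzero real linear forms in the $t_s$ can therefore be delivered to the boundary of a disc, in any order. The source currents parametrise the solutions uniquely. The graph of this circuit does not depend on $\varepsilon$.

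One further property is essential. Raising $p$ in a sink changes no current outside it, but raises the sum of its squared internal currents continuously and without bound. This will let us make the zero modes exactly orthonormal.

***From plaquette terms to pair exclusions:*** On-site repulsion will forbid product states of two neighbouring bosons. We first put the target into this form, using a local clock in the spirit of Refs. [8,15]. The $h_\alpha$ need not commute. We repeatedly use an elementary fact:

(F) *If $X,Y\ge0$ act on a finite-dimensional space and $\ker Y\subseteq\ker X$, then $X\le CY$ for some $C$.*

Place a *cell* at every vertex $q$ and every plaquette $\alpha$ of the target lattice, and call $q$ and $\alpha$ adjacent if $q\in\alpha$. The $N_0$ cells again form a square lattice.

**Lemma 2.** *There are finite-dimensional cell spaces, a one-layer local isometry $\mathcal E$ from the target to the cells, and a periodic Hamiltonian*

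$$K=\sum_rK_r,\qquad K_r=|u_r\otimes v_r\rangle\langle u_r\otimes v_r|,$$

*with nonzero real vectors $u_r,v_r$ on adjacent cells, such that*

$$
\mathcal E^\dagger K\mathcal E=17^{-4}H_{\rm tar},\qquad K\ge c\,\big(\mathcal EH_{\rm tar}\mathcal E^\dagger+1-\mathcal E\mathcal E^\dagger\big). \tag{7}
$$

*Proof.* Let $s=1,\dots,d$. A vertex cell has basis states $s$, $s_\alpha$ and $0_\alpha$, where $\alpha$ runs over its four plaquettes. A plaquette cell is a tensor product of four *slots*, one per corner, each with basis states $0$, $s$ and $\bar s$. A vertex cell and its four slots form a *star*. Different stars are disjoint.

For a vertex cell and its slot in $\alpha$, consider the sequences

$$
(s,0),\quad(s_\alpha,0),\quad(s_\alpha,s),\quad(0_\alpha,s),\quad(0_\alpha,\bar s). \tag{8}
$$

These pairs are allowed, as are $(s_\beta,0)$ and $(0_\beta,0)$ for $\beta\ne\alpha$. Define the star operator $K^{(q)}$ as the sum, over the four $\alpha$, of

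- the projectors onto all other basis pairs, and
- the operators $|w\rangle\langle w|$, with $w$ the difference of two consecutive entries of (8).

Each $w$ is a product vector, because consecutive entries differ in one component only.

For each $s$ the star has $1+4\cdot4=17$ allowed configurations, and the differences force their amplitudes to be equal. Let $\mathcal E_q|s\rangle$ be their normalised sum. Then $\mathcal E_q$ is an isometry onto $\ker K^{(q)}$. Put $\mathcal E=\bigotimes_q\mathcal E_q$.

Let $\hat h_\alpha$ act as $h_\alpha$ when all four slots of $\alpha$ are barred, and as zero otherwise. Set

$$K=\sum_qK^{(q)}+\sum_\alpha\hat h_\alpha .$$

To obtain the stated form, tensor each slot vector with the basis vectors of the other three slots of its plaquette. Likewise tensor the real eigenvectors of $\hat h_\alpha$ with the basis vectors of one adjacent vertex cell.

In $\mathcal E_q|s\rangle$ a given slot is barred in exactly one configuration, and the rest of that configuration does not depend on $s$. This proves the identity in (7).

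Let $\Pi_q=\mathcal E_q\mathcal E_q^\dagger$, and let $h'_\alpha$ be $h_\alpha$ conjugated by $\bigotimes_{q\in\alpha}\mathcal E_q$. By (F),

$$1-\Pi_q\le CK^{(q)},\qquad h_\alpha'\le C\Big(\hat h_\alpha+\sum_{q\in\alpha}K^{(q)}\Big).$$

Hence $K\ge c\,[\sum_q(1-\Pi_q)+\sum_\alpha h'_\alpha]$. The bracket commutes with every $\Pi_q$. It equals $\mathcal EH_{\rm tar}\mathcal E^\dagger$ on the range of $\mathcal E$ and is at least $1$ on the complement. ∎

***The kagome superlattice:*** We now construct $V$. Give each cell $i$ a circuit with one source $t_{i,s}$ per basis state; from here on, $s$ labels the basis of a cell. The circuit has two kinds of output.

- *Internal outputs.* The forms $t_{i,s}$ and $t_{i,s}\pm t_{i,s'}$, for $s<s'$, each end in their own sink.
- *Junctions.* For each term $r$ of $K$ between cells $i$ and $j$, cell $i$ sends out $u_r\cdot t_i$ twice, and cell $j$ sends out $v_r\cdot t_j$ and $-v_r\cdot t_j$. Two adders between the cells form $u_r\cdot t_i\pm v_r\cdot t_j$. Each sum ends in its own sink.

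Since outputs can be ordered at will, the result is a periodic plane graph of degree three.

A subdivision of this graph fits into a sufficiently fine honeycomb lattice. To see this, draw the wires periodically as disjoint polygonal arcs that leave each node along the three bond directions of a honeycomb vertex. On a fine commensurate lattice, move each node to a nearby vertex of that type, and follow each arc by a lattice path inside a thin tube. The tubes are disjoint away from the nodes. Near a node the three paths stay in separate $120^\circ$ sectors. We make each path at least two edges long.

This fixes $\ell$, independently of $\varepsilon$. Block all unused edges and put the potential (2) on the active nodes. Then $|V_x|\le\varepsilon$, and the zero modes are parametrised by the source currents.

Let $Y_{r\pm}$ be the sites of the output wire and sink of junction $r\pm$, and put $Y_r=Y_{r+}\cup Y_{r-}$. The other unblocked sites split into sets $X_i$, one per cell, on which the currents depend on $t_i$ alone.

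It remains to tune the sinks. The set $Y_{r\pm}$ contributes $\tau_{r\pm}(u_r\cdot t_i\pm v_r\cdot t_j)^2$ to $\|\phi\|^2$, for some $\tau_{r\pm}>0$. Raise all $\tau_{r\pm}$ to a common value $\tau$. The cross terms between cells cancel, leaving $\|\phi\|^2=\sum_it_i^TG_it_i$.

Raising the weight of the sink for $t_{i,s}+t_{i,s'}$, or for $t_{i,s}-t_{i,s'}$, sets $(G_i)_{ss'}$ to zero and changes no other off-diagonal entry. Raising the weights of the sinks for $t_{i,s}$ then makes all diagonal entries equal to one number $Z$. All these choices are periodic, and they complete the definition of $V$.

Let $f_{i,s}$ be the zero mode with $t_{i,s}=Z^{-1/2}$ and all other sources zero. These modes are real, orthonormal and compactly supported, and they span the flat band.

***The spectrum from below:*** Define

$$a_{i,s}=\sum_xf_{i,s}(x)\,b_x,\qquad \eta_x=b_x-\sum_{i,s}f_{i,s}(x)\,a_{i,s},\qquad A_r=(u_r\cdot a_i)(v_r\cdot a_j).$$

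Then $N_i=\sum_sa_{i,s}^\dagger a_{i,s}$ counts the flat-band bosons in cell $i$, and $N_\perp=\sum_x\eta_x^\dagger\eta_x$ counts the bosons outside the flat band.

**Lemma 3.** *Every $H$ in the theorem satisfies $H\ge c\,\mathcal K$, where*

$$
\mathcal K=N_\perp+\sum_iN_i(N_i-1)+\sum_rA_r^\dagger A_r . \tag{9}
$$

*For $H_S$ this is meant as an inequality of quadratic forms on the hard-core space.*

*Proof.* The operator $\mathcal K$ is a sum of terms $B^\dagger B$, with $B$ one of $\eta_x$, $a_{i,s}a_{i,s'}$ and $A_r$. Fix one such $B$, and let $R$ be a sufficiently large bounded neighbourhood of its support. Let $H_R$ be the sum of the terms of (4), and of the repulsion terms, that lie in $R$.

We first show that $H_R\psi=0$ implies $B\psi=0$. Suppose a linear form $\sum_xw_x\phi_x$ vanishes on all currents obeying the circuit rules in $R$. Then $w$ lies in the range of the one-body matrix of $H_R$, so $\sum_xw_xb_x\psi=0$.

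Each current is fixed by nearby rules and nearby sources. For $x$ well inside $R$ this gives

$$b_x\psi=\sum_{i,s}f_{i,s}(x)\,z_{i,s}\psi,$$

where $z_{i,s}=\pm\sqrt Z\,b_y$ for a site $y$ on the lead of source $(i,s)$. Orthonormality gives $a_{i,s}\psi=z_{i,s}\psi$, and hence $\eta_x\psi=0$.

The repulsion gives $b_x^2\psi=0$. Annihilation operators commute, so

$$\Big(\sum_{i,s}f_{i,s}(x)\,a_{i,s}\Big)^2\psi=b_x^2\psi-(2b_x-\eta_x)\eta_x\psi=0 .$$

On the internal outputs this reads $a_{i,s}^2\psi=(a_{i,s}+a_{i,s'})^2\psi=0$. Thus $a_{i,s}a_{i,s'}\psi=0$ for all $s,s'$. On a junction it reads $(u_r\cdot a_i+v_r\cdot a_j)^2\psi=0$, which now reduces to $A_r\psi=0$.

Both $B^\dagger B$ and $H_R$ conserve the number $n$ of bosons in $R$. For $n\le|R|$, (F) gives $B^\dagger B\le CH_R$. For $n>|R|$ the same bound holds, because $B^\dagger B\le Cn^2$ and

$$H_R\ge\frac U2\Big(\frac{n^2}{|R|}-n\Big)\ge\frac{Un^2}{2|R|(|R|+1)} .$$

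Up to translation there are finitely many cases, including those on small tori. Each term of $H_B$ lies in boundedly many regions $R$. Summing proves the lemma for $H_B(U)$.

For $H_S(\Delta)$, restrict the local inequalities at $U=1$ to hard-core states and apply Lemma 1. ∎

Part (c) follows. Indeed $\mathcal K\ge N-N_0$, so $H-\mu(N-N_0)\ge c-\mu$ for $N>N_0$. For $N<N_0$ it is at least $\mu$, since $H\ge0$.

Next define the isometry

$$\mathcal B\,|s_1\dots s_{N_0}\rangle=\prod_ia_{i,s_i}^\dagger|0\rangle .$$

The operator $\mathcal K$ conserves $N_\perp$ and every $N_i$. On the range of $\mathcal B$ it acts as $K$. On the rest of the sector $N=N_0$ it is at least $1$, because there $N_\perp\ge1$ or some $N_i\ge2$. Lemmas 2 and 3 and the min–max principle give $E_k\ge c\min(\lambda_k,1)$. Restriction to the hard-core subspace can only raise min–max values, so this also covers the spin model.

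***The spectrum from above:*** The range of $\mathcal B$ contains doubly occupied sites. We remove them locally.

Let $g_{r\pm}$ be the normalised current pattern on $Y_{r\pm}$. Put

$$g_{r,i}=\frac{g_{r+}+g_{r-}}{\sqrt2},\qquad g_{r,j}=\frac{g_{r+}-g_{r-}}{\sqrt2}.$$

On $Y_r$ we have $f_{i,s}=\sqrt{2\tau/Z}\,u_r(s)\,g_{r,i}$ and $f_{j,s}=\sqrt{2\tau/Z}\,v_r(s)\,g_{r,j}$. The two cells therefore use orthogonal modes there, and $\mathcal B$ factorises into two layers.

1. Each cell maps $|s\rangle$ to the one-particle state $f_{i,s}$, written on the sites of $X_i$ and on one auxiliary qubit for each mode $g_{r,i}$.
2. For each $r$, the auxiliary states $|00\rangle,|10\rangle,|01\rangle,|11\rangle$ are mapped to the states of $Y_r$ with those occupations of $g_{r,i}$ and $g_{r,j}$.

Only $|11\rangle$ produces double occupancy. Define $\mathcal U$ by sending it instead to any fixed normalised hard-core state of two particles on $Y_r$. Then $\mathcal U$ is a local isometry into the hard-core sector with $N=N_0$. For an input $\psi$, the weight of $|11\rangle$ at $r$ is $(2\tau/Z)^2\langle\psi|K_r|\psi\rangle$.

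We now bound the terms of (4) in the state $\mathcal U\psi$. Blocked sites are empty. Every $\hat Q_T$ annihilates $\mathcal B\psi$, and $T$ meets at most one set $Y_r$. Second-layer isometries on sets disjoint from $T$ do not affect the reduced state on $T$. The energy of $T$ therefore vanishes if $T$ meets no $Y_r$.

If $T$ meets $Y_r$, we may compute its energy in the state $\psi'$ in which only that one isometry has been changed. We have

$$\|\psi'-\mathcal B\psi\|^2\le4\,(2\tau/Z)^2\langle\psi|K_r|\psi\rangle,$$

and both states have at most four bosons on $T$. Hence

$$\langle\psi'|\hat Q_T|\psi'\rangle=\|\hat Q_T^{1/2}(\psi'-\mathcal B\psi)\|^2\le C\langle\psi|K_r|\psi\rangle .$$

The repulsion vanishes on hard-core states, and Lemma 1 controls the Ising term. Summing over $T$ gives $\mathcal U^\dagger H\mathcal U\le CK$ for both models.

Put $\mathcal W=\mathcal U\mathcal E$. By (7), $\mathcal W^\dagger H\mathcal W\le CH_{\rm tar}$, so $E_k\le C\lambda_k$. This completes (b). The same inequality shows that $\mathcal W\ker H_{\rm tar}\subseteq\ker H$. By (b) the two spaces have equal dimension at $N=N_0$. This proves (a) and the theorem. ∎

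***Spin liquids:*** Take the toric code [16] as the target. Assigning to each vertex its east and north edges puts it in plaquette form with $d=4$. The kagome Bose–Hubbard, XY and HB models then share four exact ground states, with a gap bounded below uniformly in $L$.

These states are locally indistinguishable, because $\mathcal W^\dagger O\mathcal W$ is local whenever $O$ is. No local order parameter separates them. They cannot be prepared from product states by a finite-depth circuit, since undoing $\mathcal W$ would then prepare the toric code. They form a $\mathbb Z_2$ spin liquid.

The theorem applies equally to the quantum double of any finite group [16] and to the Fibonacci string-net model [17], whose Hamiltonians are real. Non-Abelian topological order thus also occurs with uniform hopping and arbitrarily weak on-site repulsion.

The target need not be gapped. For the Rokhsar–Kivelson points of dimer models and of quantum square ice [18], the kagome model inherits the exact ground space and, up to constant factors, the finite-size scaling of every low-lying level.

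***Robustness of the simulator:*** Exact solvability requires a precise $V$, but no tuning of $U$ or $\Delta$. For the toric code in the spin model, the gap does not require a precise $V$ either.

We use the following result of Michalakis and Zwolak [19], which extends Ref. [20]. Consider a uniformly gapped, frustration-free sum of bounded finite-range terms on a torus. Suppose that its restrictions to balls are uniformly gapped. Suppose also that their zero modes are indistinguishable on slightly smaller concentric balls, up to radii of order $L$. Then, for large $L$, at least half the gap above the ground multiplet survives any finite-range perturbation whose terms are smaller than a constant independent of $L$.

**Corollary.** *For the toric code target, $\Delta>-1/2$ and sufficiently small $\mu>0$, the gap of $H'=H_S(\Delta)-\mu(N-N_0)$ is stable in this sense. In particular, it tolerates small errors in all potentials and couplings.*

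*Proof.* Consider a family of local non-negative operators that annihilate the ground states. Call it *rigid* if, for some fixed $\rho_0$ and all $\rho\le L/4$, the following holds. Any state annihilated by its members in a ball of radius $\rho+\rho_0$ has the ground-state density matrix on the concentric ball of radius $\rho$.

The toric code projectors are rigid [19,20]. Carry them through the three layers of $\mathcal W$. At each layer, conjugate each projector by the block isometries it touches, and add the projector onto the complement of each block's range. This preserves commutativity and rigidity. Including $n_x$ on blocked sites, we obtain a rigid family of commuting projectors $P_a$ whose common kernel is the ground space.

By the local inequalities in the proof of Lemma 3, $H_S-c\mathcal K$ is a sum of local non-negative terms on the hard-core space for small $c$. For $0<\mu<c$, so is

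$$
c\mathcal K-\mu(N-N_0)=(c-\mu)N_\perp+\sum_i(N_i-1)(cN_i-\mu)+c\sum_rA_r^\dagger A_r .
$$

This decomposition of $H'$ is also rigid. A state annihilated by its terms in a ball satisfies $\eta_x\psi=0$, $N_i\psi=\psi$ and $A_r\psi=0$ there. The first condition expresses all normal-ordered correlations of the $b_x$ through those of the $a_{i,s}$. The other two say that the cells are in the $\mathcal E$-image of a state obeying the toric code constraints in that ball.

By (F), each $P_a$ is therefore bounded by a constant times the nearby terms of $H'$. Hence

$$H'=\delta\sum_aP_a+\sum_mF_m$$

for some $\delta>0$ independent of $L$, with one local $F_m\ge0$ per period $m$. Each $F_m$ annihilates the ground states. By rigidity, it annihilates every state annihilated by the $P_a$ within a fixed distance of $m$.

Share each $\delta P_a$ equally among the $F_m$ within that distance. Any partial sum of the resulting terms has the same kernel as the commuting projectors it contains. Its gap is at least the smallest share. This verifies the hypotheses of Ref. [19]. ∎

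***Summary and open problems:*** On the kagome lattice with a weak superlattice potential, the equivalence between soft-core bosons, XY spins and HB spins holds exactly for the ground states, at every system size. It covers gapped Abelian and non-Abelian spin liquids as well as gapless Rokhsar–Kivelson points. Since $\varepsilon$ is arbitrary, all these states lie arbitrarily close to the uniform kagome antiferromagnet at its saturation field.

The construction is far from an experimental blueprint. For the toric code a plaquette cell already has $9^4$ states, so the period $\ell$ is very large and the filling $2/(3\ell^2)$ is small. We have not estimated the gap constant, which depends on $\varepsilon$ and $U$. Natural next steps are to find the smallest superlattice that supports topological order, and to decide whether any part of the exact equivalence extends to half filling.

## References

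[1] A. M. Läuchli and R. Moessner, *Quantum simulations made easy plane*, arXiv:1504.04380.

[2] Y.-C. He and Y. Chen, Phys. Rev. Lett. **114**, 037201 (2015).

[3] *The Kagome Heisenberg Antiferromagnet May Be a Gapped Spin Liquid: Evidence from Memory-Efficient Parallelized Tensor-Network Calculations*, arXiv:2612.24942.

[4] J. Schulenburg, A. Honecker, J. Schnack, J. Richter and H.-J. Schmidt, Phys. Rev. Lett. **88**, 167207 (2002).

[5] S. D. Huber and E. Altman, Phys. Rev. B **82**, 184502 (2010).

[6] H. J. Changlani *et al.*, Phys. Rev. Lett. **120**, 117202 (2018); H. J. Changlani *et al.*, arXiv:1808.08633.

[7] E. Kapit and E. Mueller, Phys. Rev. Lett. **105**, 215303 (2010).

[8] S. A. Ocko and B. Yoshida, Phys. Rev. Lett. **107**, 250502 (2011).

[9] Z. Han and S. A. Kivelson, arXiv:2408.15319.

[10] T. S. Cubitt, A. Montanaro and S. Piddock, Proc. Natl. Acad. Sci. USA **115**, 9497 (2018).

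[11] A. M. Childs, D. Gosset and Z. Webb, arXiv:1311.3297 and arXiv:1503.07083.

[12] H. Yang, H. Nakano and H. Katsura, arXiv:2003.01705; H. Katsura *et al.*, arXiv:2102.10977.

[13] A. Mielke, J. Phys. A **24**, 3311 (1991).

[14] W. F. McColl, IEEE Trans. Comput. **C-30**, 223 (1981).

[15] A. Yu. Kitaev, A. H. Shen and M. N. Vyalyi, *Classical and Quantum Computation* (AMS, 2002).

[16] A. Kitaev, Ann. Phys. **303**, 2 (2003).

[17] M. A. Levin and X.-G. Wen, Phys. Rev. B **71**, 045110 (2005).

[18] D. S. Rokhsar and S. A. Kivelson, Phys. Rev. Lett. **61**, 2376 (1988); N. Shannon, G. Misguich and K. Penc, Phys. Rev. B **69**, 220403 (2004).

[19] S. Michalakis and J. P. Zwolak, Commun. Math. Phys. **322**, 277 (2013), Theorem 1.

[20] S. Bravyi, M. B. Hastings and S. Michalakis, J. Math. Phys. **51**, 093512 (2010).
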